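# Square roots of time averages: a short proof of the Beznea–Cîmpean–Röckner criterion for invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cîmpean and Röckner proved that a Markovian semigroup has a nonzero finite invariant measure $\nu\ll m$ if and only if the reference measure $m$ is almost invariant. We give a short, self-contained proof based on one observation: if the square roots of the time-averaged densities converge weakly in $L^2(m)$ to $u$, then $u^2m$ is invariant. This replaces the Komlós theorem and biting lemma of the original proof, and the finitely additive measures of the classical approach.

## 1. The theorem

Let $m$ be a nonzero finite measure on a measurable space $(E,\mathcal B)$, and write $m(f)=\int f\,dm$. An operator $P$ is *Markovian* if it is linear, preserves positivity and satisfies $P1=1$. As in [1], we assume one of the following.

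- **(A₁)** $(P_t)_{t\ge0}$ is a strongly continuous semigroup of Markovian operators on $L^p(m)$, for some $1\le p<\infty$.
- **(A₂)** $(P_t)_{t\ge0}$ is a semigroup of Markov kernels on $(E,\mathcal B)$. For every measurable $h\ge0$, the function $(t,x)\mapsto P_th(x)$ is measurable, and $m(h)=0$ implies $m(P_th)=0$ for all $t>0$.

A finite measure $\nu\ll m$ is *invariant* if $\nu(P_th)=\nu(h)$ for all $t>0$ and all bounded measurable $h$. Define the time averages
$$\mu_r(A)=\frac1r\int_0^r m(P_s1_A)\,ds\qquad(r>0),$$
and, for a sequence $0<t_n\nearrow\infty$, the index
$$c((t_n))=\lim_{\varepsilon\searrow0}\ \sup_{m(A)\le\varepsilon}\ \sup_n\ \mu_{t_n}(A).$$

The measure $m$ is *almost invariant* if there are $\delta\in[0,1)$ and $\phi:\mathcal B\to[0,\infty)$, with $\phi(A)\to0$ as $m(A)\to0$, such that
$$m(P_t1_A)\le\delta\,m(E)+\phi(A)\qquad(t>0,\ A\in\mathcal B).$$
It is *mean almost invariant* along $(t_n)$ if, for some such $\delta$ and $\phi$, the same bound holds for $\mu_{t_n}(A)$ for all $n$ and $A$.

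**Theorem** ([1, Theorem 2.4]). *Under (A₁) or (A₂), the following are equivalent.*

- *(i) There is a nonzero finite positive invariant measure $\nu\ll m$.*
- *(ii) $m$ is almost invariant.*
- *(iii) $m$ is mean almost invariant along every sequence $t_n\nearrow\infty$.*
- *(iv) $c((t_n))<m(E)$ for every sequence $t_n\nearrow\infty$.*
- *(v) $c((t_n))<m(E)$ for some sequence $t_n\nearrow\infty$.*

## 2. Earlier proofs, and what is new

The substance of the theorem is (v)⇒(i). Condition (v) allows part of the mass of $\mu_{t_n}$ to escape into ever smaller sets, so the densities need not have a weakly convergent subsequence in $L^1$. One must isolate the part that stays and prove that it is invariant. I know of two earlier ways to do this.

**Subsequence theorems in $L^1$.** The proof in [1] applies Chacon's biting lemma and Komlós' theorem and identifies the two resulting limits. It proves subinvariance by a Fatou argument, and it bounds the escaping mass by a further quoted result. The biting lemma can be avoided by using Egorov's theorem, but a theorem of Komlós type is still needed.

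**Finitely additive measures.** Related criteria have a long history. See Calderón [2], Ito [3], Dean and Sucheston [4], Neveu [5], Sato [6], Straube [7], Socała [8], Emel'yanov [9], and Krengel's book [10, §3.4]. A standard method from this literature also proves (v)⇒(i), and gives the shortest earlier proof I know:

1. Take a Banach limit of $(\mu_{t_n})$. It is an invariant, finitely additive measure $\lambda$.
2. Use the Yosida–Hewitt theorem [11] to write $\lambda=\lambda_c+\lambda_p$, where $\lambda_c$ is the largest countably additive measure below $\lambda$.
3. Deduce from maximality that $\lambda_c$ is subinvariant, and hence invariant.
4. Use a second result of [11], that $\lambda_p$ is carried by sets of arbitrarily small $m$-measure, to deduce from (v) that $\lambda_c\ne0$.

In both routes, the quoted theorems do the work of separating the two parts of the mass.

**What is new.** The contribution of this note is a proof with no separation step. The square roots of the densities are bounded in $L^2$, and their weak limit discards the escaping mass by itself. The lemma below shows that the square of this limit is invariant.

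Beyond elementary integration theory, we use only two facts:

- The Radon–Nikodym theorem, which is used only to define the densities.
- Every bounded sequence in a Hilbert space has a weakly convergent subsequence. This is the diagonal argument applied to coordinates in an orthonormal basis of the closed span of the sequence.

**Sources of the ideas.** Embedding measures in Hilbert space by square roots is classical; see Kakutani [12]. Inequality (1) below is the known monotonicity of the Hellinger affinity under Markov operators; see [13]. The last step of the lemma is a form of the Browder–Opial demiclosedness argument [14, 15], applied to the nonlinear map $u\mapsto\sqrt{T(u^2)}$. For an invertible nonsingular transformation, this map agrees on nonnegative functions with a unitary Koopman operator, whose link with invariant densities is standard. Time averaging is due to Krylov and Bogoliubov, and the easy implications follow [1].

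To my knowledge, these ideas have not previously been combined to prove the theorem. Everything needed from them is proved below.

## 3. The square-root lemma

We write $\langle\cdot,\cdot\rangle$ for the inner product of real $L^2(m)$, and $\rightharpoonup$ for weak convergence in that space.

**Lemma.** *Let $T$ be a positive linear operator on $L^1(m)$ that preserves integrals. Suppose that $0\le f_n\in L^1(m)$, that $\|Tf_n-f_n\|_1\to0$, and that $\sqrt{f_n}\rightharpoonup u$. Then $T(u^2)=u^2$.*

*Proof.* Put $v=\sqrt{T(u^2)}$, so that $\|v\|_2=\|u\|_2$. Applying $T$ to $2u\sqrt{f_n}\le qu^2+f_n/q$ and taking the infimum over rational $q>0$ gives $T(u\sqrt{f_n})\le v\sqrt{Tf_n}$ almost everywhere. Integrating,
$$\langle u,\sqrt{f_n}\rangle\le\langle v,\sqrt{Tf_n}\rangle. \tag{1}$$
Since $(\sqrt a-\sqrt b)^2\le|a-b|$ for $a,b\ge0$, we have $\|\sqrt{Tf_n}-\sqrt{f_n}\|_2\to0$, and so $\sqrt{Tf_n}\rightharpoonup u$ as well. In the limit, (1) becomes $\|u\|_2^2\le\langle v,u\rangle$. Hence
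$$\|u-v\|_2^2=2\|u\|_2^2-2\langle v,u\rangle\le0,$$
so $v=u$. ∎

## 4. Proof of the theorem

All five conditions are unchanged when $m$ is multiplied by a positive constant, so assume $m(E)=1$.

**Densities.** Under either hypothesis, each $P_t$ with $t>0$ is a Markovian operator on $L^\infty(m)$. Moreover, $P_t1_{A_k}\downarrow0$ almost everywhere whenever $A_k\downarrow\emptyset$, and $s\mapsto m(P_sh)$ is measurable for bounded $h$. These two facts follow from continuity in $L^p$ under (A₁), and from dominated convergence and Fubini's theorem under (A₂).

Thus $\mu_r$ and, for $f\in L^1(m)$, the set function $A\mapsto m(fP_t1_A)$ are countably additive and vanish on $m$-null sets. Let $g_r$ and $T_tf$ be their respective densities. Uniform approximation by simple functions gives, for bounded $h$,
$$m(h\,g_r)=\frac1r\int_0^r m(P_sh)\,ds,\qquad m(h\,T_tf)=m(f\,P_th).$$
So $g_r$ is a probability density, and $T_t$ is linear, positive and preserves integrals. A measure $fm$ is invariant exactly when $T_tf=f$ for all $t>0$.

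Taking $h=\operatorname{sign}(T_tg_r-g_r)$ and using $P_sP_t=P_{s+t}$, we obtain
$$\|T_tg_r-g_r\|_1=\frac1r\left(\int_r^{r+t}m(P_sh)\,ds-\int_0^t m(P_sh)\,ds\right)\le\frac{2t}{r}. \tag{2}$$

**(v)⇒(i).** Put $f_n=g_{t_n}$. The functions $\sqrt{f_n}$ are unit vectors in $L^2(m)$, so a subsequence converges weakly to some $u$. By (2), the lemma applies along this subsequence to every $T_t$. Hence the finite measure $u^2m$ is invariant.

It remains to show that $u\ne0$. By (v), there are $\varepsilon,\eta>0$ such that $\mu_{t_n}(A)\le1-\eta$ for all $n$ whenever $m(A)\le\varepsilon$. The set $A_n=\{f_n>1/\varepsilon\}$ has $m(A_n)\le\varepsilon$ by Markov's inequality, and outside it $\sqrt{f_n}\ge\sqrt\varepsilon\,f_n$. Therefore
$$\langle1,\sqrt{f_n}\rangle\ \ge\ \sqrt\varepsilon\,\mu_{t_n}(E\setminus A_n)\ \ge\ \eta\sqrt\varepsilon .$$
In the limit, $\langle1,u\rangle\ge\eta\sqrt\varepsilon>0$.

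**(i)⇒(ii).** Write $\nu=\rho m$. Multiply $1\le(1-\rho)^++\rho$ by $P_t1_A$, which takes values in $[0,1]$, and integrate. By invariance,
$$m(P_t1_A)\le m\big((1-\rho)^+\big)+\nu(A).$$
Take $\phi=\nu$ and $\delta=m((1-\rho)^+)$. Then $\delta<1$ because $\rho\ne0$, and $\phi(A)\to0$ as $m(A)\to0$ because $\rho$ is integrable.

**(ii)⇒(iii)⇒(iv)⇒(v).** Averaging the bound in (ii) over $t\in(0,t_n]$ gives (iii). The bound in (iii) gives $c((t_n))\le\delta<1$, which is (iv). Taking $t_n=n$ gives (v). ∎

## 5. Remarks

The proof does not depend on these remarks.

**An example with escaping mass.** Let $E=\{0,1,2,\dots\}$ and $m(\{k\})=2^{-k-1}$. Let $0$ be absorbing, and let each $k\ge1$ jump to $k+1$ at rate one. Half of the mass escapes to infinity, so no sequence $g_{t_n}$ with $t_n\to\infty$ converges weakly in $L^1(m)$. However, $g_r(0)=1$ and $g_r(k)\to0$ for $k\ge1$. Thus $\sqrt{g_r}\rightharpoonup1_{\{0\}}$, and the proof returns the invariant measure $\frac12\delta_0$.

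**Resolvents and single operators.** The proof of (v)⇒(i) used time averaging only to obtain probability densities with $\|T_tf_n-f_n\|_1\to0$. It therefore also proves the existence assertions of [1, Theorems 2.8 and 2.9], whose proofs are omitted there.

- For the resolvent version, let $f_n$ be the density of $A\mapsto\alpha_n\int_0^\infty e^{-\alpha_ns}m(P_s1_A)\,ds$, where $\alpha_n\searrow0$. Splitting the integral at $s=t$ gives $\|T_tf_n-f_n\|_1\le2(1-e^{-\alpha_nt})$.
- For a single operator $P$, define $T$ from $P$ as above and let $f_n=\frac1n\sum_{k<n}T^k1$. Then $\|Tf_n-f_n\|_1\le2/n$.

**The conventions $m\ne0$ and $p<\infty$.** Both are implicit in [1], and both are necessary. For $m=0$, condition (ii) holds and (i) fails.

For $p=\infty$, let $m$ be Lebesgue measure on $[0,1]$. Choose a positive functional $\lambda$ on $L^\infty(m)$ that satisfies $\lambda(1)=1$ and is not countably additive. The norm-continuous Markovian semigroup
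$$P_th=e^{-t}h+(1-e^{-t})\,\frac{m(h)+\lambda(h)}2$$
satisfies (ii) with $\delta=\frac12$ and $\phi=m$. An invariant probability $\nu\ll m$ would have to equal $(m+\lambda)/2$, which is not countably additive.
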